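# Mixing in a duct with corners: beyond the $Pe^{1/4}$ law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of a passive tracer along a polygonal duct in which a Poiseuille flow is stirred by a random Stokes flow, short correlated in time. The mixing length is determined, up to constant factors, for every moment of the concentration. It follows the accepted law $L_{mix}\propto Pe^{1/4}$ only if all corners are wide enough. In a rectangular duct it grows as $Pe^{0.26997}\ln Pe$, and in an equilateral triangular one as $Pe^{0.507}$, with exponents fixed by the Moffatt eddies. For the rectangle we also find the limiting concentration profile. It is deterministic, and the decay exponents of the moments are proportional to their order.

---

A smooth random flow stretches and folds a weakly diffusing tracer until molecular diffusion erases its variations. In this Batchelor regime [1] the mixing time of an unbounded flow grows only logarithmically with the Peclet number, $Pe$. The regime can be realized at vanishing Reynolds number by elastic turbulence in a channel [2]. The quantity of practical interest there is the mixing length, $L_{mix}$.

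Walls change the picture. Chertkov and Lebedev [3] pointed out that the tracer lingers in a layer of width $Pe^{-1/4}$ at a no-slip wall, and predicted $L_{mix}\propto Pe^{1/4}$. Lebedev and Turitsyn [4] developed this theory, treating the velocity as short correlated in time because the wall layer evolves slowly. Burghelea, Segre and Steinberg [5] measured the exponent $0.26\pm0.01$ in a micro-channel. Further experiments and simulations followed [6,7], and rigorous bounds on the mean flux between flat plates were obtained recently for this type of noise [8]. The theory treats the wall as locally flat and assumes that the bulk is already mixed. Channels made by soft lithography, however, have a nearly rectangular cross-section, and in a corner a viscous flow breaks into a sequence of very weak eddies [9]. Diffusion in steady corner eddies has been considered [10], but we know of no treatment of their effect on the mixing length in a random flow.

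In this Letter we show that the corners of a rectangular duct, rather than its walls, set the mixing length at large $Pe$. We prove matching upper and lower bounds for polygonal ducts. They apply to the fluctuating concentration as well as to its mean, and mixing of the bulk is derived rather than assumed. The results are theorems about the model that we now describe.

The duct is $\{x>0,\ y\in\Omega\}$, where $\Omega$ is a convex polygon with all angles below $146^\circ$. In dimensionless units, with $\kappa=1/Pe$, the deviation $\theta$ of the concentration from its fully mixed value obeys

$$\partial_t\theta+U(y)\,\partial_x\theta+\mathbf v\cdot\nabla\theta=\kappa\Delta\theta . \tag{1}$$

Here $\nabla$ and $\Delta$ act on $y$, so axial molecular diffusion is neglected. The walls are impermeable. The mean flow solves $-\Delta U=1$ with $U=0$ on the walls. At the inlet $\theta=\theta_0(y)=\pm1$, describing two streams of equal discharge whose interface avoids the vertices. The stirring is a Gaussian field of Kraichnan type [1], taken in the Stratonovich sense:

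$$\mathbf v=\sum_k\sigma_k(y)\,\dot W_k(x,t),\qquad \langle \dot W_k(x,t)\dot W_l(x',t')\rangle=2\delta_{kl}\,\Gamma(x-x')\,\delta(t-t').$$

The sum is finite, and $\sigma_k=\nabla^\perp\psi_k$. The axial correlation $\Gamma$ is smooth with bounded derivatives, $\Gamma(0)=1$, and $\Gamma>-1$. None of these data depends on $Pe$. Below, $C$ and $c$ denote positive constants independent of $Pe$, and $\asymp$ means equality up to such factors.

Near a vertex of angle $\omega=2\alpha$ we use polar coordinates $(r,\varphi)$ with $|\varphi|<\alpha$, and write $d$ for the distance to the wall. The mean flow there satisfies $U\asymp u(r)\,d/r$ [11], where

$$u=r^{\pi/\omega}\ \ (\omega>\pi/2),\qquad u=r^2\ln(1/r)\ \ (\omega=\pi/2),\qquad u=r^2\ \ (\omega<\pi/2).$$

The leading transverse Stokes flow is the Moffatt eddy [9], with stream function $\Psi=r^{p+1}f(\varphi)$ and

$$f=\cos p\varphi\cos\varphi\,\sin p\alpha\sin\alpha-\sin p\varphi\sin\varphi\,\cos p\alpha\cos\alpha,\qquad \sin p\omega+p\sin\omega=0. \tag{2}$$

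Here $p=b+i\nu$ is the root with the smallest positive real part. For our range of angles, $\nu>0$ and $\pi<b\omega<3\pi/2$.

We make three assumptions on the modes.

- **(H1)** The $\psi_k$ are smooth up to the walls, except at the vertices, and satisfy no-slip. Thus $\psi_k=\frac12\tau_k(s)d^2+O(d^3)$, with $s$ the coordinate along the wall. The vectors $(\tau_k)_k$ and $(\tau_k')_k$ are linearly independent at each wall point.
- **(H2)** Near each vertex, $\psi_k=\mathrm{Re}(c_k\Psi)$ plus a remainder whose derivatives of order $l\ge0$ are $O(r^{b+1+\delta_0-l})$, with $\delta_0>0$. The numbers $c_k$ span $\mathbb C$ over $\mathbb R$.
- **(H3)** For $y\ne y'$ in $\Omega$, the pairs $(\sigma_k(y),\sigma_k(y'))$ span $\mathbb R^4$. For each $y\in\Omega$, the pairs $(\sigma_k(y),\nabla\sigma_k(y))$ span all pairs consisting of a vector and a traceless matrix.

The expansion in (H2) holds for any planar Stokes flow whose driving force vanishes near the vertex [12]. At a right angle it holds for any smooth force. The spanning conditions say that there are enough modes.

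For an example, let $\Pi$ be the product of the linear functions that define the sides. Take $\mathrm{Re}\,\Psi$ and $\mathrm{Im}\,\Psi$ with a radial cutoff at each vertex. Add $\Pi^2\cdot\{1,y_1,y_2\}$, cut off in smaller neighborhoods of the vertices, and a high power of $\Pi$ times each monomial of degree at most three.

Angular brackets denote the average over the stirring in the stationary state. For $n\ge1$ and $0<\varepsilon<1$ we define

$$m_n(x,y)=\langle|\theta|^n\rangle,\qquad M_n(x)=\sup_y m_n(x,y),\qquad L_{mix}=\inf\{x:\ M_n(x)\le\varepsilon^n\}.$$

To the vertex $O_j$ we assign a width and a length,

$$r_j=Pe^{-1/(2b_j)},\qquad L_j=Pe\;r_j^2\,u_j(r_j).$$

Thus $L_j=Pe^{\beta_j}$, times a logarithm at a right angle, where

$$\beta_j=1-\frac{2+\min(2,\pi/\omega_j)}{2b_j}. \tag{3}$$

**Theorem 1.** *Assume (H1)–(H3) and that no $\beta_j$ equals $1/4$. Put $L=Pe^{1/4}+\sum_jL_j$. As $Pe\to\infty$:*

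*(a) $L_{mix}\asymp L$ for every fixed $n$ and $\varepsilon$.*

*(b) The slowest mode of the mean concentration decays as $e^{-\gamma x}$ with $\gamma\asymp1/L$.*

*(c) If $x/\ln Pe\to\infty$, then $m_n(x,y)\to0$ uniformly on compact subsets of $\Omega$.*

The known roots of Eq. (2) give the following laws.

| Cross-section | $\omega$ | $b$ | $\beta$ | $L_{mix}\asymp$ |
|---|---|---|---|---|
| Regular hexagon | $120^\circ$ | 2.094 | 0.164 | $Pe^{1/4}$ |
| Rectangle | $90^\circ$ | 2.73959 | 0.26997 | $Pe^{\beta}\ln Pe$ |
| Equilateral triangle | $60^\circ$ | 4.059 | 0.507 | $Pe^{\beta}$ |

The exponent $\beta$ passes through $1/4$ near $\omega=95^\circ$. The mechanism is simple. The eddy diffusivity, of order $r^{2b}$, falls below $\kappa$ at $r\sim r_j$. The tracer stays in this region for a time $r_j^2/\kappa$ and drifts with speed $u(r_j)$, so it covers the distance $L_j$.

For the rectangle we can go beyond orders of magnitude. Put

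$$r_c=Pe^{-1/(2b)},\qquad L_c=\frac{1}{2b}\,Pe^{1-2/b}\ln Pe,$$

and let $Pe\to\infty$ along a sequence on which $r_c^{\,i\nu}\to\varpi$. For the vertex $O_j$, let $\hat\sigma_k$ have stream function $\mathrm{Re}(\varpi c_k\Psi)$. Consider in the quadrant $\eta_1,\eta_2>0$, with impermeable walls, the problem

$$\frac2\pi\,\eta_1\eta_2\,\partial_\xi\Theta=\Delta\Theta+\sum_k(\hat\sigma_k\cdot\nabla)^2\Theta,\qquad \Theta|_{\xi=0}=1. \tag{4}$$

Let $\Theta_j^R$ be its solution with absorption at $|\eta|=R$, and let $\Theta_j$ be the increasing limit of $\Theta_j^R$ as $R\to\infty$.

**Theorem 2.** *Let $\Omega$ be a rectangle. Assume (H1)–(H3) and $\Gamma(z)\to0$ as $|z|\to\infty$. Then for each $\xi>0$,*

$$\theta(L_c\xi,\,O_j+r_c\eta)\to\theta_0(O_j)\,\Theta_j(\xi,\eta)$$

*in mean square, locally uniformly in $\eta$. Moreover,*

$$M_n(L_c\xi)\to\Big[\max_j\sup_\eta\Theta_j(\xi,\eta)\Big]^n,\qquad \lim_{\xi\to\infty}\ \lim_{Pe\to\infty}\frac{-\ln M_n(L_c\xi)}{\xi}=n\Lambda,$$

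*where $0<\Lambda<\infty$ does not depend on $n$.*

Eq. (4) contains $Pe$ only through $\varpi^2$. The prefactor of the law is therefore periodic in $\ln Pe$, with period $2\pi b/\nu\approx15.4$. It is constant if $\sum_kc_k^2=0$ at each vertex.

The proofs use tracer particles followed backward in time. A particle $(X,Y)$ starts at $(x,y)$, moves upstream with speed $U(Y)$, is stirred by $-\mathbf v$, diffuses, and is reflected at the walls. The stationary solution of Eq. (1) is the average, over the molecular noise alone, of $\theta_0(Y)$ at the arrival time $X=0$.

If both noises are averaged and the distance travelled is used as a clock, $Y$ is a reversible diffusion with invariant measure $U\,dy$. Its generator $-H$ is given by

$$\int U g\,Hg\,dy=\mathcal E(g)=\int\Big[\kappa|\nabla g|^2+\sum_k(\sigma_k\cdot\nabla g)^2\Big]dy .$$

The mean concentration is $m(x,\cdot)=e^{-xH}\theta_0$, and $\gamma$ is the spectral gap of $H$. By (H3), $H$ is elliptic on compact subsets of $\Omega$, uniformly in $\kappa$.

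The stirring is independent on disjoint time intervals. Hence Jensen's inequality gives, at any stopping time up to arrival,

$$G(x,y)\le \mathbb E\,G(X,Y),\qquad G=m_n\ \text{ or }\ G=|m|. \tag{5}$$

In particular $\int UG\,dy$ does not increase with $x$. Also, for a compact $\Omega'\subset\Omega$ and $\delta>0$,

$$\sup_{x'\ge x+1,\ y\in\Omega'}G(x',y)\le\delta+C(\Omega',\delta)\int U\,G(x,\cdot)\,dy. \tag{6}$$

To see this, apply Eq. (5) over a distance so short that the particle stays in a slightly larger compact set with probability $1-\delta$. On that event its density is bounded, by uniform ellipticity.

We first prove the lower bound on $L_{mix}$. A bump $g$ of radius $r_j$ at $O_j$ has $\mathcal E(g)\le C\kappa$ and $\int Ug^2\ge c\,r_j^2u(r_j)$. Its Rayleigh quotient is thus at most $C/L_j$. A bump of fixed length and of width $\kappa^{1/4}$ at a wall has $\mathcal E(g)\le C\kappa^{3/4}$ and $\int Ug^2\ge c\kappa^{1/2}$. Its quotient is at most $C\kappa^{1/4}$.

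So there is a region $E$ on which $\theta_0$ is constant and whose principal eigenvalue, with absorption on leaving $E$, is at most $C/L$. A particle started at the maximum of the principal eigenfunction stays in $E$ over a distance $x$ with probability at least $e^{-Cx/L}$. Therefore

$$M_n(x)^{1/n}\ge\sup_y|m(x,y)|\ge2e^{-Cx/L}-1,$$

which gives $L_{mix}\ge cL$. The supports of these bumps carry a vanishing fraction of the discharge, so the same bumps give $\gamma\le C/L$.

The upper bound requires showing that no slower trap exists. Fix a closed disc $B_0\subset\Omega$. Let $w(y)$ be the mean axial distance travelled from $y$ before reaching $B_0$. It solves $\mathcal E(w,g)=\int Ug$ among functions that vanish on $B_0$.

**Lemma 1.** $\sup w\le CL$.

*Proof.* We cover $\Omega$ by cells and bound the contribution of each. Throughout, $g$ vanishes on $B_0$, and $\|g\|_{q,Q}$ is the $L^q$ norm normalized by the area $|Q|$.

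*Step 1: one cell.* We use Stampacchia's truncation argument [13]. Suppose that

$$\|g\|_{16/7,Q}^2\le R_Q\,\mathcal E(g)\quad\text{for all }g, \tag{7}$$

and let $w_Q$ solve $\mathcal E(w_Q,g)=\int_Qg$. Let $A(k)$ be the mean of $g=(w_Q-k)_+$ over $Q$. Then $\mathcal E(g)=|Q|A$, and $-A'$ is the fraction of $Q$ on which $g>0$. Hölder's inequality and Eq. (7) give $A\le R_Q|Q|(-A')^{9/8}$.

Hence $A$ vanishes at $k=9R_Q|Q|$. For this $k$ we have $\mathcal E(g)=0$, so $w_Q\le k$ on all of $\Omega$. By the comparison principle,

$$\sup w\le9\sum_QR_Q\,|Q|\,\sup_QU. \tag{8}$$

*Step 2: the corner eddy.* We need two facts: $f\neq0$ on $(-\alpha,\alpha)$, and $f''(\alpha)\ne0$. The function $f$ is even. Up to a nonvanishing factor it equals $T(\alpha)-T(\varphi)$, where $T=\tan p\varphi\,\tan\varphi$. Eq. (2) gives $T'(\alpha)=0$. For $0<\varphi\le\alpha$ we have $\mathrm{Im}\,T>0$, and

$$J=\frac{\mathrm{Re}\,T}{\mathrm{Im}\,T}=\frac{\sin2b\varphi}{\sinh2\nu\varphi}.$$

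The derivative $J'$ is a positive multiple of

$$K=b\cos2b\varphi\,\sinh2\nu\varphi-\nu\sin2b\varphi\,\cosh2\nu\varphi,$$

and $K'=-2|p|^2\sin2b\varphi\,\sinh2\nu\varphi$. Since $K(0)=K(\alpha)=0$ and $\pi<2b\alpha<2\pi$, it follows that $K<0$ on $(0,\alpha)$ and $K'(\alpha)\ne0$. Thus $J$ is strictly monotone and $J''(\alpha)\neq0$. Together with $T(0)=0$, this proves both facts.

*Step 3: wall cells.* Measure $s$ from the vertex. By (H2), the leading parts of $\tau_k$ and $s\tau_k'$ are the real parts of $c_kf''(\alpha)s^{p-1}$ and of $(p-1)c_kf''(\alpha)s^{p-1}$. Since $p$ is not real, the Gram matrix of these two vectors is comparable to $s^{2b-2}$ times the identity.

Up to sign, $\sigma_k\cdot\nabla g=\tau_kd\,\partial_sg-\frac12\tau_k'd^2\partial_dg$, with errors smaller by a factor $d/r$ than the norms of the two coefficient vectors. For small enough $d/r$ this gives

$$\sum_k(\sigma_k\cdot\nabla g)^2\asymp r^{2b}\Big[(d/r)^2(\partial_sg)^2+(d/r)^4(\partial_dg)^2\Big]. \tag{9}$$

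Away from the vertices, (H1) gives the same estimate with $r=1$, and those parts of the wall are treated as cells with $r=1$.

Fix a small $h_0$. For dyadic $r$ and dyadic $h\le h_0$, let

$$Q(r,h)=\{r<s<4r,\ \ hr<d<4hr\}.$$

Rescale this cell to a unit square. By Eq. (9) and the Sobolev–Poincaré inequality, $g$ differs from its mean on the cell by at most $C(r^{-2b}h^{-3}\mathcal E)^{1/2}$ in $\|\cdot\|_{4,Q}$.

Now join the cell to the interior by a chain of overlapping cells, first doubling $h$ up to $h_0$ and then doubling $r$. The bounds along the chain form geometric series, and interior ellipticity connects the last cell to $B_0$. Hence

$$\|g\|_{4,Q}^2\le C\,r^{-2b}h^{-3}\,\mathcal E(g). \tag{10}$$

For $r\ge r_j$ put $h_c=(\kappa/r^{2b})^{1/4}$. Rounding it to a dyadic number not exceeding $h_0$ changes only constants. If $h<h_c$, integrate $\partial_dg$ along the normal from $Q(r,h)$ to $Q(r,h_c)$. The molecular part of $\mathcal E$ bounds the mean square increment by $Ch_c\mathcal E/\kappa=Cr^{-2b}h_c^{-3}\mathcal E$. So for all $h$,

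$$\|g\|_{2,Q}^2\le C\,r^{-2b}\max(h,h_c)^{-3}\,\mathcal E(g). \tag{11}$$

Interpolating with $\|g\|_{16/7}\le\|g\|_2^{3/4}\|g\|_4^{1/4}$ gives Eq. (7). Since $|Q|\sup_QU\le Cr^2u(r)h^2$, the cell contributes to Eq. (8) at most

$$C\,u(r)\,r^{2-2b}\times\begin{cases}h^{-1},&h\ge h_c,\\ h_c^{-1}(h/h_c)^{5/4},&h<h_c.\end{cases}$$

The sum over $h$ is at most $Cu(r)r^{2-2b}/h_c$.

*Step 4: the middle of the wedge.* Let $Q$ be the part of the annulus between radii $r$ and $4r$, with $r\ge r_j$, on which $d$ exceeds $h_0/2$ times the radius. The azimuthal velocity of the eddy $\mathrm{Re}(c\Psi)$ is, up to sign, $\mathrm{Re}[c(p+1)r^pf]$. By Step 2 it can be given either sign at any interior point by the choice of $c$.

After rescaling $Q$ to unit size, compactness shows that it is covered by finitely many patches with the following property. Each patch is carried, by finitely many such eddy flows, into wall cells with $h\asymp h_0$ and comparable $r$. By (H2), for small $r$ the same is achieved by flows of bounded combinations $\sigma$ of the true fields $\sigma_k$, run for times $t\le Cr^{1-b}$.

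These flows $\phi_t$ preserve area, so $\|g\circ\phi_t-g\|_{L^2(\Omega)}\le t\|\sigma\cdot\nabla g\|_{L^2(\Omega)}$. With Eq. (10) this gives

$$\|g\|_{2,Q}^2\le C\,r^{-2b}\,\mathcal E(g). \tag{12}$$

For $r\asymp1$ this bound follows from interior ellipticity. The Sobolev inequality and the molecular term then give $\|g\|^2_{4,Q}\le C\mathcal E/\kappa$. Interpolation yields $R_Q\le Cr^{-2b}/h_c$, so this cell also contributes at most $Cu(r)r^{2-2b}/h_c$.

*Step 5: summation.* The vertex cell, of radius $5r_j$, contains $Q(r_j,h_0)$. Eq. (10) and the molecular term give $R_Q\le C/\kappa$, so it contributes at most $CL_j$. The remaining interior of $\Omega$ contributes $O(1)$. Altogether,

$$\sup w\le C\,Pe^{1/4}+C\sum_j\Big[L_j+Pe^{1/4}\sum_{r_j\le r\lesssim1}u_j(r)\,r^{2-3b_j/2}\Big], \tag{13}$$

where $r$ runs over dyadic values. If $\beta_j<1/4$, the inner sum is bounded. If $\beta_j>1/4$, it is comparable to its term $r=r_j$, which contributes $L_j$. ∎

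Lemma 1 implies $\int Ug^2\le CL\,\mathcal E(g)$ for $g$ vanishing on $B_0$. For a general $g$, subtract its mean over a slightly larger disc and cut it off on $B_0$. By interior ellipticity this changes the squared norm and the energy by at most $C\mathcal E(g)$. Hence $\gamma\ge c/L$, which completes the proof of (b).

To pass from the mean to the fluctuations we need two particles. Let $(X,Y)$ and $(X',Y')$ feel the same stirring and independent molecular noises, and put $Z=X-X'$. The process $(Y,Y',Z)$, continued for all times, has the generator

$$\mathcal L=[U(y')-U(y)]\,\partial_z+\kappa(\Delta+\Delta')+\sum_{k,\pm}\frac{1\pm\Gamma(z)}2\,(V_k^\pm)^2,$$

where $V_k^\pm=\sigma_k(y)\cdot\nabla\pm\sigma_k(y')\cdot\nabla'$. It preserves Lebesgue measure.

**Lemma 2.** *Start both particles at the same point, chosen with density proportional to $U$. If $t_*/\ln Pe\to\infty$, then for each fixed $z_0$,*

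$$\frac1{t_*}\int_0^{t_*}\mathbb P(|Z_t|\le z_0)\,dt\to0 .$$

The proof combines entropy production with Furstenberg's idea [14] that no distribution of directions is invariant under all strains. Fisher information was used in a related way for Lyapunov exponents in Ref. [15]. Two-particle estimates for Kraichnan flows without walls were proved in Ref. [16].

*Proof. Step 1: smoothing.* Fix $\delta>0$. The critical points of $U$ form a null set. So for a small fixed $t_0$, with probability $1-\delta$, the variables

$$\big(Y,\ (Y'-Y)/\sqrt\kappa,\ Z/\sqrt\kappa\big)$$

stay up to time $t_0$ in a fixed compact set on which $Y\in\Omega$ and $\nabla U(Y)\neq0$.

On this set their equations have smooth coefficients, uniformly in $\kappa$. Indeed, $1-\Gamma$ has a smooth square root of size $O(z)$ near zero, because either $\Gamma\equiv1$ or $\Gamma''(0)<0$. The noise spans the first four directions. Its bracket with the drift gives the fifth, since $\nabla U\ne0$.

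Under such a uniform Hörmander condition, the density at a fixed time is bounded by a constant depending only on that condition and on bounds for the derivatives of the coefficients [17]. We apply this after modifying the coefficients outside the compact set. Apart from a mass $\delta$, the law at time $t_0$ is then at most $C_\delta F_0$, where

$$F_0=\kappa^{-3/2}\chi\big(y,(y'-y)/\sqrt\kappa,\,z/\sqrt\kappa\big)$$

and $\chi$ is a fixed smooth probability density of compact support. It suffices to prove the claim for the density $F_t$ evolving from $F_0$. Its $y$ and $y'$ marginals are bounded for all $t$, uniformly in $\kappa$.

*Step 2: entropy.* The entropy $\int F\ln F$ starts below $C\ln Pe$. At time $t_*$ it exceeds $-\ln(Ct_*)$, since $|Z|\le Ct_*$. It decreases at the rate

$$I(t)=\int\frac1F\Big[\kappa|\nabla F|^2+\kappa|\nabla'F|^2+\sum_{k,\pm}\frac{1\pm\Gamma}2(V_k^\pm F)^2\Big].$$

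The time average of $I$ therefore tends to zero.

Write $y'-y=\rho\,\mathbf e$ with $\rho\ge0$ and $\mathbf e=(\cos\vartheta,\sin\vartheta)$, keeping the direction as a coordinate also at $\rho=0$. The fields $V_k^+$ are smooth on this enlarged space. Let $\mu$ be a vague limit on it of the time averages of $F_t$. Since the marginals are bounded, no mass escapes to the walls, and it suffices to show $\mu=0$.

For a smooth compactly supported $\Phi$ on the enlarged space, integration by parts gives $|\int F\,V_k^+\Phi|\le C_\Phi I^{1/2}$. Hence

$$\int V_k^+\Phi\,d\mu=0, \tag{14}$$

so $\mu$ is invariant under the flow of each $V_k^+$.

If $\Phi$ is smooth in $(y,y',z)$, the time average of $\int F\mathcal L\Phi$ is $O(1/t_*)$. Its second-order part tends to zero by the same integration by parts. Thus

$$\int[U(y')-U(y)]\,\partial_z\Phi\,d\mu=0 .$$

Take $\Phi$ to be $U(y')-U(y)$, times a nonnegative cutoff in $(y,y')$, times a bounded strictly increasing function of $z$. This choice is allowed because $\mu$ is finite. It shows that $U(y)=U(y')$ on the support of $\mu$.

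If the support contained a point with $\rho>0$, then by invariance and (H3) it would contain an open set of pairs $(y,y')$. But $U$ is not constant on any open set. So $\mu$ is carried by $\rho=0$.

*Step 3: coincident particles.* At $\rho=0$,

$$V_k^+=\sigma_k\cdot\nabla+\big(\mathbf e^\perp\cdot(\mathbf e\cdot\nabla)\sigma_k\big)\,\partial_\vartheta .$$

Given a traceless matrix $N$, (H3) provides smooth functions $a_k(y)$ with $\sum a_k\sigma_k=0$ and $\sum a_k\nabla\sigma_k=N$. Insert $\Phi=a_k(y)\chi_1(y,z)\chi_2(\vartheta)$ in Eq. (14), with $\chi_1$ of compact support, and sum over $k$. The terms without $\chi_2'$ cancel, because

$$\sum_k\sigma_k\cdot\nabla(a_k\chi_1)=\nabla\cdot\Big(\chi_1\sum_k a_k\sigma_k\Big)=0.$$

We obtain $\int\chi_1\,(\mathbf e^\perp\cdot N\mathbf e)\,\chi_2'\,d\mu=0$.

A rotation generator with $\chi_2=\sin4\vartheta$ gives $\int\chi_1\cos4\vartheta\,d\mu=0$. The strain $N=\mathrm{diag}(1,-1)$ with $\chi_2=\cos2\vartheta$ gives $\int\chi_1(1-\cos4\vartheta)\,d\mu=0$. Adding the two yields $\mu=0$. ∎

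We can now prove (c). The mean concentration relaxes in the interior over a distance independent of $Pe$. Indeed, the spectral theorem gives $\mathcal E(m(x,\cdot))\le C/x$, so $m$ is close to a constant in $L^2$ on each compact subset of $\Omega$. Since $|m|\le1$ and $\int Um=0$, we get $\int U|m|\to0$ as $x\to\infty$, uniformly in $\kappa$. By Eq. (6), the function $m^*_{z_0}(y)=\sup_{x\ge z_0}|m(x,y)|$ satisfies

$$\int m^*_{z_0}\,dy\to0\quad\text{as }z_0\to\infty,\ \text{uniformly in }\kappa. \tag{15}$$

The second moment is the expected product of the inlet values reached by the two particles. Condition on the state when the earlier one arrives. The other is then at distance $|Z|$ from the inlet, so by symmetry

$$m_2(x,y)\le2\,\mathbb E\,\big|m\big(|Z_{t(x)}|,Y'_{t(x)}\big)\big|,$$

where $t(x)$ is the arrival time of the unprimed particle.

Average over $y$ with weight $U$ and over $0<x<x_*$, and change variables by $dx=U(Y_t)\,dt$. Invariance of $U\,dy$ gives $\mathbb E\,t(x_*)=x_*|\Omega|/\!\int U$. Thus $t(x_*)$ exceeds $t_*=\lambda x_*$ with probability at most $C/\lambda$. Since $\int Um_2$ is nonincreasing and $Y'_t$ has a bounded density,

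$$\int U\,m_2(x_*,\cdot)\,dy\le\frac C\lambda+C\lambda\Big[\frac1{t_*}\int_0^{t_*}\mathbb P(|Z_t|\le z_0)\,dt+\int m^*_{z_0}\,dy\Big].$$

Suppose $x_*/\ln Pe\to\infty$. Let $Pe\to\infty$, then $z_0\to\infty$, then $\lambda\to\infty$. By Lemma 2 and Eq. (15), the left side tends to zero. Eq. (6) and $|\theta|\le1$ now give (c).

For (a), stop the particle when it reaches $B_0$. Eq. (5) and Markov's inequality give

$$m_n(x,y)\le\frac{2w(y)}x+\sup_{x'\ge x/2,\ y'\in B_0}m_n(x',y'). \tag{16}$$

Take $x=C'L$ with $C'$ large. The first term is small by Lemma 1, and the second tends to zero by (c). Hence $L_{mix}\le C'L$, and Theorem 1 is proved. In the excluded case $\beta_j=1/4$, Eq. (13) loses one factor $\ln Pe$.

Finally, we prove Theorem 2.

*Step 1: only the corners stay unmixed.* We claim that at distances at least $Rr_c$ from all vertices, $w/L_c$ tends uniformly to zero when $Pe\to\infty$ and then $R\to\infty$.

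Split the source $U$ into its parts inside and outside the discs of radius $R'r_c$ about the vertices. By the cell sums in Eq. (13), the outer part contributes at most $[CR'^{\,4-3b/2}+o(1)]L_c$. The exponent is negative because $b>8/3$.

Let $g$ be the contribution of one inner part. By Lemma 1, $\mathcal E(g)\le C_{R'}\kappa L_c^2$. Let $k(r)$ be the maximum of $g$ on the arc of radius $r\ge R'r_c$. By the maximum principle, $k(r)$ bounds $g$ everywhere beyond that arc. Also,

$$k(r)^2\le C\int\big[g^2+(\partial_\varphi g)^2\big]\,d\varphi.$$

Integrate with $dr/r$ from $R'r_c$ to $Rr_c$. The derivative term is at most $C\mathcal E/\kappa$. By Eqs. (11) and (12), the mean of $g^2$ over a dyadic annulus is at most $Ch_c^2\mathcal E/\kappa$, and the numbers $h_c^2$ have a bounded sum. Therefore

$$k(Rr_c)^2\ln(R/R')\le C_{R'}L_c^2 .$$

Letting $R\to\infty$ and then $R'\to\infty$ proves the claim. By Eq. (16), $m_n$ is uniformly small at these distances for $x\ge\xi'L_c$, for any fixed $\xi'>0$.

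*Step 2: self-averaging in a corner.* Let $\theta^R$ be the probability, over the molecular noise, of reaching the inlet without leaving the disc of radius $Rr_c$ about $O_j$. Its first and second moments are the probabilities that one particle, or both particles of a pair, do so.

Measure transverse lengths in units of $r_c$, time in $r_c^2/\kappa$, and axial distance in $L_c$. Near the vertex $U=(2/\pi)y_1y_2\ln(1/r)+O(r^2)$ [11]. With (H2), this shows that each particle converges in law to the reflected diffusion of Eq. (4), for any convergent sequence of starting points. The coefficients may be cut off outside $|\eta|=2R$.

In any joint limit, molecular diffusion makes the pair nondegenerate. By Krylov's estimate [18], a nondegenerate Itô process with bounded coefficients spends zero time in any Lebesgue null set. This applies to the set $\eta_1\eta_2=\eta_1'\eta_2'$. The limit of $Z/L_c$ therefore has a nonzero derivative at almost every time, and so it vanishes only on a null set of times.

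Since $L_c\to\infty$, the correlation $\Gamma(Z)$ between the two stirring noises tends to zero at almost every time. The two limiting particles are thus independent.

The exit time from the disc is almost surely a continuous function of the limiting path. The functions $\Theta_j^R$ and $\Theta_j$ are continuous in $\xi>0$, by interior parabolic regularity and, at wall points, by the Markov property at a short time. The two moments of $\theta^R$ therefore converge to $\Theta^R_j$ and $(\Theta^R_j)^2$. Hence $\theta^R\to\Theta_j^R$ in mean square.

*Step 3: removing the cutoff.* The difference $\theta-\theta_0(O_j)\theta^R$ comes from particles that leave the disc. Those that leave within $\xi'L_c$ of the inlet have limiting probability $\Theta_j^R(\xi-\xi',\eta)-\Theta^R_j(\xi,\eta)$. The contribution of the others is bounded in mean by the supremum of $m_1$ considered in Step 1. Letting $R\to\infty$ and then $\xi'\to0$ proves convergence of $\theta$. With Step 1 it also gives the limit of $M_n$.

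By the Markov property, $\sup_\eta\Theta_j(\xi,\eta)$ is submultiplicative in $\xi$, so it has an exponential decay rate $\Lambda_j$. This rate is positive by Theorem 1(a). It is finite because $\Theta_j\ge\Theta_j^R$. Setting $\Lambda=\min_j\Lambda_j$ completes the proof. ∎

The linear law $n\Lambda/L_c$ agrees with the factor of two between the first two decay exponents reported in Ref. [5]. It shows no saturation with $n$, whereas saturation was observed near $n=6$. The two statements concern different quantities: Theorem 2 treats the least mixed point as $Pe\to\infty$, while the experiment sampled one line across the channel at finite $Pe$.

The closeness of $0.26997$ to the measured $0.26\pm0.01$ should not be taken as a confirmation. Over the measured range the ratio $L_c/Pe^{1/4}$ changes only by a factor of about $1.5$. The model also omits channel curvature, a mean secondary flow, axial velocity fluctuations and a finite correlation time, and we have not proved that the law survives them. Two tests would be more decisive. In a rectangular duct the last unmixed tracer should lie in corner filaments of width $Pe^{-0.1825}$. In an equilateral triangular duct the exponent of the mixing length should be about twice that of the flat-wall theory.

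---

[1] G. K. Batchelor, J. Fluid Mech. **5**, 113 (1959); R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[2] A. Groisman and V. Steinberg, Nature **410**, 905 (2001).

[3] M. Chertkov and V. Lebedev, Phys. Rev. Lett. **90**, 034501 (2003).

[4] V. V. Lebedev and K. S. Turitsyn, Phys. Rev. E **69**, 036301 (2004).

[5] T. Burghelea, E. Segre, and V. Steinberg, Phys. Rev. Lett. **92**, 164501 (2004).

[6] E. Gouillart *et al.*, Phys. Rev. Lett. **99**, 114501 (2007); Y. Jun and V. Steinberg, Phys. Fluids **22**, 123101 (2010).

[7] G. Boffetta, F. De Lillo, and A. Mazzino, arXiv:0811.4519; A. Chernykh and V. Lebedev, arXiv:0912.1695.

[8] F. Flandoli, T. Lange, and C. Nobili, arXiv:2611.41078.

[9] H. K. Moffatt, J. Fluid Mech. **18**, 1 (1964).

[10] M. Khattab and M. A. Stremler, *Self-similar advective-diffusive transport in the Moffatt vortex flow*, APS meeting abstract (2026).

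[11] H. K. Moffatt and B. R. Duffy, J. Fluid Mech. **96**, 299 (1980).

[12] V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967); H. Blum and R. Rannacher, Math. Methods Appl. Sci. **2**, 556 (1980).

[13] G. Stampacchia, Ann. Inst. Fourier **15**, 189 (1965).

[14] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[15] J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Invent. Math. **227**, 429 (2022).

[16] B. Gess and I. Yaroslavtsev, arXiv:2104.03949.

[17] S. Kusuoka and D. Stroock, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **32**, 1 (1985).

[18] N. V. Krylov, *Controlled Diffusion Processes* (Springer, New York, 1980), Chap. 2.
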